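\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[matrix,arrow]{xy}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\homs}{\mathcal{H}om}
\newcommand{\ends}{\mathcal{E}nd}
\newcommand{\forms}{\mathcal{F}orm}
\newcommand{\rep}{\mathcal{R}ep}
\newcommand{\repg}{\mathbf{Rep}}
\newcommand{\ev}{\mathcal{V}ect}
\newcommand{\dev}{\mathbf{2Vect}}
\newcommand{\om}{\boldsymbol{\omega}}

\begin{document}

\title[On the regular representation of a 2-group]{On the universal property of the regular representation of an (essentially) finite 2-group}
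\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Elgueta's theorem that the regular representation of an essentially finite 2-group $\G$ represents the forgetful 2-functor $\om:\repg_{\dev_k}(\G)\to\dev_k$. It consists in passing from an intertwiner to its adjoint and observing that the adjoint is a matrix coefficient. Neither the classification of representations nor a 2-group algebra is needed, and the argument is valid over every field for which the regular representation is a 2-vector space. The equivalence $\ends(\om)\simeq\ev_k^{\Gg}$, the basis of $\ends(\om)$ and the description of all categories of intertwiners are then deduced from the same two lemmas.
\end{abstract}

\maketitle

\section{Introduction}

The space $L(G)$ of functions on a finite group $G$ is a free representation on one generator, the function $\delta_e$. The main theorem of Elgueta's paper \cite{E11} says that the same happens one categorical level higher. Let $\G$ be an essentially finite 2-group with underlying groupoid $\Gg$, and let $k$ be algebraically closed of characteristic zero. The functors $\Gg\to\ev_k$ form a representation $\Rb$ of $\G$ with a distinguished object $\eta_U=\bigoplus_\chi\eta_{\chi,e}$. The theorem \cite[\S 7.3]{E11} states that
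\[
\homs_{\G}(\Rb,\Vv)\longrightarrow\Vv,\qquad H\longmapsto H(\eta_U),
\]
is an equivalence for every representation $\Vv$ of $\G$ in a 2-vector space. Thus $\Rb$ represents the forgetful 2-functor $\om$, and $\ends(\om)\simeq\ev_k^{\Gg}$.

The original proof computes the left hand side. It starts from the cohomological classification of representations and intertwiners in \cite{E07}, finds the invariants of $\Rb$, reduces twisted equivariant vector bundles to projective representations, and lists the orbits which contribute. A more conceptual route is provided by the work of Douglas and Reutter \cite[Example~1.4.19]{DR} and of Huang and Zhang \cite[\S 3]{HZ}. One linearizes $\Gg$, adds direct sums and images of idempotents, and extends the tensor product to get a 2-group algebra $\mathrm{Vec}_{\G}$. One then shows that the 2-category of representations of $\G$ is that of modules over $\mathrm{Vec}_{\G}$, so that the free module represents $\om$. To arrive at the statement above, one must still identify this module equivariantly with its dual $\Rb$.

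The purpose of this paper is to prove the theorem without any of these constructions. The model is the following argument for a unitary representation $V$ of a finite group. Taking adjoints matches the intertwiners $h:L(G)\to V$ with the intertwiners $h^\dagger:V\to L(G)$. The latter are the matrix coefficients $v\mapsto(g\mapsto\lambda(gv))$, one for each linear form $\lambda$ on $V$. Finally, $\lambda(v)=(h^\dagger v)(e)=\langle h\delta_e,v\rangle$. Hence $h\mapsto h\delta_e$ is bijective. Now, as stressed by Baez \cite{Ba}, the categorical analog of an inner product is the hom functor. It is automatically invariant, so that the argument applies to every representation of a 2-group. The whole proof is Lemma~\ref{coefficients}, Lemma~\ref{forms} and the few lines following Theorem~\ref{main}.

Both lemmas are of a familiar kind, and no novelty is claimed for them. The first is Frobenius reciprocity for coinduction from the trivial subgroup (for the induced 2-representations of ordinary groups, see \cite[\S 7]{GK}). The second says that the adjoint of an intertwiner is an intertwiner, a case of Kelly's doctrinal adjunction \cite{Ke} which is well known for tensor categories \cite[\S 2]{DSS}. We prove it by means of invariant forms. These are Tambara modules \cite{Ta}, whose relation with module functors is worked out by Stroi\'nski in \cite[\S 4]{St}. Our contribution is the observation that the two lemmas, both proved in full below, already give the theorem.

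\vspace{0.3cm}
\noindent{\bf Outline of the paper.} Section~2 fixes the definitions. The intertwiners with target $\Rb$ are found in Section~3, and adjoints are treated in Section~4. Section~5 contains the main theorem and its consequences for $\ends(\om)$. Section~6, on which nothing else depends, recovers from Lemma~\ref{forms} the description of arbitrary categories of intertwiners given in \cite[\S 6]{E11}.

\vspace{0.3cm}
\noindent{\bf Notation and terminology.} The field $k$ is arbitrary unless otherwise stated, linear means $k$-linear, and $\ev_k$ consists of the finite dimensional vector spaces. We write $\homs_k(\Vv,\Ww)$ for the category of linear functors. Essentially small categories are treated as small.

\section{Review on 2-groups and their linear representations}

\subsection{2-groups}
A {\it 2-group} $\G=(\Gg,\otimes,I,a,l,r)$ is a monoidal groupoid whose objects are invertible up to isomorphism. We write $AB$ for $A\otimes B$. The constraints are $a_{A,B,C}:A(BC)\to(AB)C$, $l_A:IA\to A$ and $r_A:AI\to A$. As in any monoidal category,
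\begin{equation}\label{triangle}
(l_A\otimes\id_B)\circ a_{I,A,B}=l_{AB}.
\end{equation}
The isomorphism classes of objects form a group $\pi_0$ with unit $e$, and $\pi_1=\mathrm{Aut}(I)$ is an abelian group. Tensoring with an object on either side is an equivalence, so all automorphism groups in $\Gg$ are isomorphic to $\pi_1$. We call $\G$ {\it essentially finite} if $\pi_0$ and $\pi_1$ are finite.

\subsection{2-vector spaces}
A {\it 2-vector space} \cite{KV} is a linear category $\Vv$ equivalent to some $\ev_k^n$, and $n$ is its {\it rank}. It has a {\it basis} $V_1,\ldots,V_n$: every object is a finite direct sum of these, and $\Hom(V_i,V_j)$ is $k$ for $i=j$ and zero otherwise. Linear functors $\Vv\to\ev_k$ and their natural transformations can therefore be freely prescribed on the basis. That is, $\homs_k(\Vv,\ev_k)\simeq\ev_k^n$, with basis the functors $\Hom(V_i,-)$. In particular, the Yoneda embedding
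\begin{equation}\label{riesz}
\Vv^{\op}\longrightarrow\homs_k(\Vv,\ev_k),\qquad V\longmapsto\Hom(V,-),
\end{equation}
is an equivalence. Note that $\Vv^{\op}$ is a 2-vector space too.

\subsection{Representations}
A {\it representation} of $\G$ is a 2-vector space $\Vv$ with a monoidal functor from $\G$ to the linear self-equivalences of $\Vv$. We write it as an action $(A,V)\mapsto AV$, with $Af$ and $\varphi V$ for the morphisms induced by $f$ in $\Vv$ and $\varphi$ in $\Gg$. The monoidal structure is a natural isomorphism $\mu_{A,B,V}:(AB)V\to A(BV)$ such that
\begin{equation}\label{pentagon}
C\mu_{A,B,V}\circ\mu_{C,AB,V}=\mu_{C,A,BV}\circ\mu_{CA,B,V}\circ a_{C,A,B}V.
\end{equation}
An {\it intertwiner} $\Vv\to\Ww$ is a linear functor $H$ with isomorphisms $\Phi_{A,V}:A(HV)\to H(AV)$, natural in $A$ and $V$, such that
\begin{equation}\label{intertwiner}
H\mu_{A,B,V}\circ\Phi_{AB,V}=\Phi_{A,BV}\circ A\Phi_{B,V}\circ\mu_{A,B,HV}.
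\end{equation}
A {\it 2-intertwiner} $(H,\Phi)\Rightarrow(H',\Phi')$ is a natural transformation $\tau$ such that
\begin{equation}\label{2intertwiner}
\tau_{AV}\circ\Phi_{A,V}=\Phi'_{A,V}\circ A\tau_V.
\end{equation}
These form the 2-category $\repg_{\dev_k}(\G)$, with linear hom-categories $\homs_{\G}(\Vv,\Ww)$. The 2-functor $\om$ forgets the actions.

As usual for 2-groups, units require no extra data or axioms. Since $I$ acts by an equivalence, the unit constraint $\varepsilon_V:IV\cong V$ is determined by $I\varepsilon_V\circ\mu_{I,I,V}=l_IV$, and intertwiners respect it by (\ref{intertwiner}) with $A=B=I$.

\section{The regular representation}

\subsection{Definition}
Put $\pi_1^*=\Hom(\pi_1,k^*)$. In this section and in Section~5 we assume that
\begin{equation}\label{hyp}
\text{$\G$ is essentially finite and $|\pi_1^*|=|\pi_1|$.}
\end{equation}
The second condition holds, for instance, when $k$ is algebraically closed of characteristic zero. It says that the algebra $k[\pi_1]$ is a product of copies of $k$.

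Up to equivalence, a functor $\Gg\to\ev_k$ is a representation of $\pi_1$ for each $g\in\pi_0$. So the category $\ev_k^{\Gg}$ of such functors is a 2-vector space. Its basis consists of the functors $\eta_{\chi,g}$, for $\chi\in\pi_1^*$ and $g\in\pi_0$, which vanish outside $g$, are one dimensional on $g$, and send $u\otimes\id_A$ to the scalar $\chi(u)$ for $u\in\pi_1$, $A\in g$. The {\it regular representation} $\Rb$ is $\ev_k^{\Gg}$ with the action by right translations:
\[
(A\eta)(C)=\eta(CA),\qquad(\mu_{A,B,\eta})_C=\eta(a_{C,A,B}).
\]

Let $\eta_U=\bigoplus_{\chi}\eta_{\chi,e}$. It vanishes outside $e$, and its value at $I$ is the regular representation of $\pi_1$. Hence it is isomorphic to the linearization of $\Hom_{\Gg}(I,-)$, and the Yoneda lemma gives
\begin{equation}\label{delta}
\Hom(\eta_U,\eta)\cong\eta(I),\qquad\text{naturally in }\eta.
\end{equation}

\subsection{Matrix coefficients}

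\begin{lem}\label{coefficients}
For any representation $\Vv$, the functor
\[
\homs_{\G}(\Vv,\Rb)\longrightarrow\homs_k(\Vv,\ev_k),\qquad K\longmapsto(K-)(I),
\]
is an equivalence. A pseudoinverse is $\lambda\mapsto K_\lambda$, where $(K_\lambda V)(C)=\lambda(CV)$.
\end{lem}

\begin{proof}
Write $K(C,V)$ for $(KV)(C)$. An intertwiner $\Vv\to\Rb$ is then a functor $K:\Gg\times\Vv\to\ev_k$, linear in $V$, with natural isomorphisms $\Phi_{C,A,V}:K(CA,V)\to K(C,AV)$, and (\ref{intertwiner}) reads
\begin{equation}\label{balanced}
K(C,\mu_{A,B,V})\circ\Phi_{C,AB,V}=\Phi_{C,A,BV}\circ\Phi_{CA,B,V}\circ K(a_{C,A,B},V).
\end{equation}
For $K_\lambda$ we take $\Phi=\lambda(\mu)$, so that (\ref{balanced}) is $\lambda$ applied to (\ref{pentagon}). This is functorial in $\lambda$, and $\lambda(\varepsilon):K_\lambda(I,-)\cong\lambda$ is natural in $\lambda$.

Conversely, given $(K,\Phi)$, put $\lambda=K(I,-)$ and
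\[
\kappa_{A,V}=\Phi_{I,A,V}\circ K(l_A^{-1},V):K(A,V)\longrightarrow K(I,AV)=K_\lambda(A,V).
\]
This isomorphism is natural in $A$ and $V$, and also in $K$ by (\ref{2intertwiner}). By (\ref{balanced}) with $C=I$ and (\ref{triangle}), followed by the naturality of $\Phi$,
\begin{align*}
\lambda(\mu_{A,B,V})\circ\kappa_{AB,V}
&=\Phi_{I,A,BV}\circ\Phi_{IA,B,V}\circ K(l_A^{-1}\otimes\id_B,V)\\
&=\kappa_{A,BV}\circ\Phi_{A,B,V}.
\end{align*}
So $\kappa$ is an invertible 2-intertwiner $K\cong K_\lambda$.
\end{proof}

\section{Categories of intertwiners}

Let $\Vv,\Ww$ be representations of any 2-group, and let $P:\Vv^{\op}\times\Ww\to\ev_k$ be a bilinear functor. We treat $x\in P(V,W)$ as if it were a morphism $V\to W$, and write $f'xf$ for $P(f,f')(x)$. The axioms below are the identities which the action satisfies on actual morphisms.

\begin{defn}
An invariant form on $(\Vv,\Ww)$ is such a functor $P$ together with linear bijections $P(V,W)\to P(AV,AW)$, written $x\mapsto A\cdot x$, satisfying
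\begin{align}
A\cdot(f'xf)&=(Af')(A\cdot x)(Af),\tag{F1}\\
(\varphi W)(A\cdot x)&=(B\cdot x)(\varphi V)\qquad\text{for }\varphi:A\to B,\tag{F2}\\
\mu_{A,B,W}\,((AB)\cdot x)&=(A\cdot(B\cdot x))\,\mu_{A,B,V}.\tag{F3}
\end{align}
With the natural transformations commuting with these bijections, invariant forms make up a category $\forms(\Vv,\Ww)$.
\end{defn}

\begin{lem}\label{forms}
The assignments $K\mapsto\Hom(-,K-)$ and $H\mapsto\Hom(H-,-)$ define linear equivalences
\[
\homs_{\G}(\Ww,\Vv)\stackrel{\simeq}{\longrightarrow}\forms(\Vv,\Ww)\stackrel{\simeq}{\longleftarrow}\homs_{\G}(\Vv,\Ww)^{\op}.
\]
Hence there is a linear equivalence $\dagger:\homs_{\G}(\Vv,\Ww)^{\op}\to\homs_{\G}(\Ww,\Vv)$ such that
\begin{equation}\label{adjoint}
\Hom(HV,W)\cong\Hom(V,H^\dagger W),\qquad\text{naturally in }H,V,W.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{riesz}) for $\Vv^{\op}$, the assignment $K\mapsto\Hom(-,K-)$ is an equivalence from $\homs_k(\Ww,\Vv)$ to the category of bilinear functors. It remains to compare the additional structures for a fixed $K$.

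By the Yoneda lemma, the maps $\Hom(V,KW)\to\Hom(AV,K(AW))$ which satisfy (F1) with $f'=\id$ are exactly those given by
\[
A\cdot x=\Phi_{A,W}\circ Ax
\]
for a unique family of morphisms $\Phi_{A,W}:A(KW)\to K(AW)$, namely $\Phi_{A,W}=A\cdot\id_{KW}$. As $A$ acts by an equivalence, these maps are all bijective if and only if the $\Phi_{A,W}$ are invertible. Substituting this formula and using the naturality of $\varphi V$ and $\mu_{A,B,V}$ in $V$, axioms (F1) with $f=\id$, (F2) and (F3) become
\begin{align*}
\Phi_{A,W'}\circ A(Kf')\circ Ax&=K(Af')\circ\Phi_{A,W}\circ Ax,\\
K(\varphi W)\circ\Phi_{A,W}\circ Ax&=\Phi_{B,W}\circ\varphi(KW)\circ Ax,\\
K\mu_{A,B,W}\circ\Phi_{AB,W}\circ(AB)x&=\Phi_{A,BW}\circ A\Phi_{B,W}\circ\mu_{A,B,KW}\circ(AB)x.
\end{align*}
They hold for all $x$ if and only if they hold for $x=\id_{KW}$, that is, if and only if $\Phi$ is natural in $W$, is natural in $A$ and satisfies (\ref{intertwiner}). Likewise, $\tau:K\Rightarrow K'$ induces a morphism of invariant forms if and only if $\tau_{AW}\circ\Phi_{A,W}\circ Ax=\Phi'_{A,W}\circ A\tau_W\circ Ax$ for all $x$, which is (\ref{2intertwiner}). This gives the first equivalence.

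The second one is the first one for the opposite categories. Indeed, $\Vv^{\op}$ is a representation once $\varphi V$ and $\mu$ are replaced by their inverses. Inverting $\Phi$ identifies $\homs_{\G}(\Vv,\Ww)^{\op}$ with $\homs_{\G}(\Vv^{\op},\Ww^{\op})$, and exchanging the two variables identifies $\forms(\Ww^{\op},\Vv^{\op})$ with $\forms(\Vv,\Ww)$.
\end{proof}

\section{Representability of the forgetful 2-functor $\om$}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $\G$ be essentially finite, and let $k$ be algebraically closed of characteristic zero or, more generally, any field satisfying {\rm(\ref{hyp})}. Then for every representation $\Vv$ the functor
\[
\Theta_{\Vv}:\homs_{\G}(\Rb,\Vv)\longrightarrow\Vv,\qquad H\mapsto H\eta_U,\quad\tau\mapsto\tau_{\eta_U},
\]
is a linear equivalence. Thus $(\Rb,\eta_U)$ is a universal object for $\om$, and $\Rb$ represents $\om$.
\end{thm}

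\begin{proof}
By (\ref{adjoint}) and (\ref{delta}),
\[
\Hom(H\eta_U,W)\cong\Hom(\eta_U,H^\dagger W)\cong(H^\dagger W)(I),
\]
naturally in $H$ and $W$. In other words, the square
\[
\xymatrix{
\homs_{\G}(\Rb,\Vv)^{\op}\ar[rr]^-{\Theta_{\Vv}^{\op}}\ar[d]_{\dagger}&&\Vv^{\op}\ar[d]^{V\mapsto\Hom(V,-)}\\
\homs_{\G}(\Vv,\Rb)\ar[rr]_-{K\mapsto(K-)(I)}&&\homs_k(\Vv,\ev_k)
}
\]
commutes up to isomorphism. Its left, bottom and right sides are equivalences by Lemma~\ref{forms}, Lemma~\ref{coefficients} and (\ref{riesz}). Hence so is the linear functor $\Theta_{\Vv}$.

In particular, $\homs_{\G}(\Rb,-)$ takes values in $\dev_k$. Evaluation at $\eta_U$ commutes strictly with composition by intertwiners and 2-intertwiners. So $\Theta:\homs_{\G}(\Rb,-)\Rightarrow\om$ is a 2-natural transformation whose components are equivalences, and therefore a pseudonatural equivalence.
\end{proof}

\begin{cor}\label{end}
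The functor $\zeta\mapsto\zeta_{\Rb}(\eta_U)$ is a linear equivalence from the category $\ends(\om)$ of pseudonatural endomorphisms of $\om$ to $\ev_k^{\Gg}$. So $\ends(\om)$ is a 2-vector space of rank $|\pi_0||\pi_1|$.
\end{cor}

\begin{proof}
The bicategorical Yoneda lemma \cite{Str} states that, for a $\mathbf{Cat}$-valued 2-functor $\mathcal F$, evaluation at $\id_X$ is an equivalence from the category of pseudonatural transformations $\homs(X,-)\Rightarrow\mathcal F$ to $\mathcal F(X)$. Our functor is composition with $\Theta$ followed by this equivalence for $\mathcal F=\om$ and $X=\Rb$. It does no harm to regard $\om$ as $\mathbf{Cat}$-valued here. Indeed, pseudonaturality gives
\begin{equation}\label{zeta}
\zeta_{\Vv}(H\eta_U)\cong H(\zeta_{\Rb}\eta_U),\qquad\text{naturally in }H,
\end{equation}
so $\zeta_{\Vv}\Theta_{\Vv}$, and hence $\zeta_{\Vv}$, is automatically linear.
\end{proof}

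\subsection{Basis of $\ends(\om)$}\label{basis}
Let $\Vv$ be a representation with basis $(V_i)$. The group $\pi_0$ permutes the indices by $AV_i\cong V_{gi}$ for $A\in g$. For $u\in\pi_1$ the automorphism $uV_i$ of $IV_i$ is a scalar $\beta_i(u)$, and this defines a character $\beta_i\in\pi_1^*$.

\begin{prop}
Let $\zeta_{\chi,g}$ be the basic object of $\ends(\om)$ corresponding to $\eta_{\chi,g}$. Its component at $\Vv$ sends $V_i$ to $V_{g^{-1}i}$ if $\beta_i=\chi$, and to zero otherwise, up to isomorphism.
\end{prop}

\begin{proof}
Choose $H$ with $H\eta_U\cong V_i$. By (\ref{zeta}), the object to be found is $H\eta_{\chi,g}$. The square above gives $H^\dagger\cong K_\lambda$ with $\lambda=\Hom(V_i,-)$, so that
\[
\Hom(H\eta_{\chi,g},W)\cong\Hom(\eta_{\chi,g},K_\lambda W).
\]
For $A\in g$, the right hand side is the $\chi$-eigenspace of $\pi_1$ in $\Hom(V_i,(IA)W)\cong\Hom(IV_i,I(AW))$. Here $u$ acts by composition with $u(AW)$, which by naturality is multiplication by $\beta_i(u)$. So the eigenspace is $\Hom(V_i,AW)\cong\Hom(V_{g^{-1}i},W)$ if $\beta_i=\chi$, and zero otherwise.
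\end{proof}

\section{Intertwining numbers}

Let $\G$ be any 2-group, and let $\Vv$ be a representation with basis $(V_i)$. We keep the notation $gi$ and $\beta_i$ of \S\ref{basis}. Choose objects $A_g\in g$ and isomorphisms $t_{g,h}:A_{gh}\to A_gA_h$ and $s_{g,i}:A_gV_i\to V_{gi}$, with $A_e=I$, $t_{e,h}=l^{-1}$, $t_{g,e}=r^{-1}$ and $s_{e,i}=\varepsilon$. Define scalars $c_i(g,h)\in k^*$ by
\begin{equation}\label{cochain}
s_{g,hi}\circ A_gs_{h,i}\circ\mu_{A_g,A_h,V_i}\circ t_{g,h}V_i=c_i(g,h)\,s_{gh,i}.
\end{equation}
They equal $1$ if $g$ or $h$ is $e$. Let $\Vv'$ be a second representation, with data $V'_j,\beta'_j,s'_{g,j},c'_j$ relative to the same $A_g$ and $t_{g,h}$. Put
\[
X=\{(j,i):\beta'_j=\beta_i\},\qquad z_{(j,i)}(g,h)=c'_j(g,h)/c_i(g,h).
\]
For a group $\Gamma$ and a normalized 2-cocycle $z$, let $\rep_z(\Gamma)$ be the category of finite dimensional projective representations $\psi$ with $\psi(gh)=z(g,h)\psi(g)\psi(h)$.

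\begin{thm}\label{homs}
The set $X$ is stable under $\pi_0$. For $x\in X$, the function $z_x$ restricts to a 2-cocycle of the stabilizer $\Gamma_x$, and there is a linear equivalence
\[
\homs_{\G}(\Vv,\Vv')\simeq\prod_{x}\rep_{z_x}(\Gamma_x),
\]
where $x$ runs over representatives of the orbits in $X$. This category is a 2-vector space if $\pi_0$ is finite, $k$ is algebraically closed and $|\pi_0|\neq0$ in $k$.
\end{thm}

\begin{proof}
Every automorphism of an object $A$ is $r_A(\id_A\otimes u)r_A^{-1}$ for some $u\in\pi_1$, and it acts on $AV_i$ as $\beta_i(u)$. Therefore:
\begin{itemize}
\item[($*$)] $(j,i)\in X$ if and only if each automorphism of $A$ acts on $AV_i$ and on $AV'_j$ by the same scalar.
\end{itemize}
Since $u\otimes\id_{A_g}$ acts on $(IA_g)V_i$ as $\beta_{gi}(u)$, it follows that $X$ is stable.

By (\ref{pentagon}), the two isomorphisms $A_{ghh'}V_i\to A_g(A_h(A_{h'}V_i))$ built from $\mu$ and $t$ differ by the action of an automorphism of $A_{ghh'}$, which depends only on $a$ and $t$. By (\ref{cochain}), the scalar by which it acts is the quotient of $c_i(h,h')c_i(g,hh')$ by $c_{h'i}(g,h)c_i(gh,h')$. The same holds for $\Vv'$, and ($*$) gives
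\[
z_x(h,h')\,z_x(g,hh')=z_{h'x}(g,h)\,z_x(gh,h'),\qquad x\in X.
\]
Thus we have a linear category $\Tt$ with set of objects $X$, whose morphisms have a basis of symbols $[g,x]:x\to gx$, composed by $[g,hx]\circ[h,x]=z_x(g,h)^{-1}[gh,x]$.

By Lemma~\ref{forms}, $\homs_{\G}(\Vv,\Vv')\simeq\forms(\Vv',\Vv)$. We now write forms in the given bases. A bilinear functor $P$ amounts to the spaces $E_x=P(V'_j,V_i)$, for all pairs $x=(j,i)$. Bijections $\xi\mapsto A_g\cdot\xi$ satisfying (F1) amount to arbitrary linear isomorphisms
\[
\theta_{g,x}:E_x\to E_{gx},\qquad\xi\mapsto s_{g,i}\,(A_g\cdot\xi)\,(s'_{g,j})^{-1}.
\]
Axiom (F2) determines the action of any other $A\in g$ by transport along an isomorphism $A_g\to A$. This is independent of the isomorphism exactly when (F2) holds for the automorphisms of $A_g$, which by ($*$) means that $E_x=0$ for $x\notin X$. By naturality, (F3) need then be imposed only for $A=A_g$, $B=A_h$ and basic objects, where (\ref{cochain}) turns it into
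\[
\theta_{gh,x}=z_x(g,h)\,\theta_{g,hx}\circ\theta_{h,x}.
\]
Morphisms of forms are the families of linear maps commuting with $\theta$. Hence $\forms(\Vv',\Vv)\simeq\homs_k(\Tt,\ev_k)$.

In $\Tt$, objects in the same orbit are isomorphic, and there are no nonzero morphisms between different orbits. Restricting to one object in each orbit therefore gives the stated equivalence. The last assertion follows from Maschke's theorem for twisted group algebras \cite[Ch.~3, Theorem~2.10]{Ka}: such an algebra is semisimple when the order of the group is nonzero in $k$. Over an algebraically closed field it is then a product of matrix algebras.
\end{proof}

Under the last hypotheses of the theorem, the rank of $\homs_{\G}(\Vv,\Vv')$ is called the {\it intertwining number}. It is symmetric in $\Vv$ and $\Vv'$ because $\dagger$ is an equivalence. In characteristic zero, Schur's theorem \cite[Ch.~3, \S 6]{Ka} says that the rank of $\rep_z(\Gamma)$ is the number of conjugacy classes of elements $g$ with $z(g,h)=z(h,g)$ for all $h$ commuting with $g$. Summing over the orbits gives the formula of \cite[\S 6.7]{E11}.

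\begin{rem}{\rm
In \cite[\S 6.6]{E11} the cocycle is written $\hat z(g,h)=z(h^{-1},g^{-1})$. Replacing $\psi(g)$ by $\psi(g^{-1})^{-1}$ identifies $\rep_{\hat z}(\Gamma)$ with $\rep_{z^{-1}}(\Gamma)$. So Theorem~\ref{homs} takes that form when the scalars $c$ are read from $\mu^{-1}$ instead of $\mu$. The ranks do not depend on this choice.}
\end{rem}

\section{Final remark}

In \cite{E11}, representability is reached only after showing that all categories of intertwiners are 2-vector spaces. The proof above does not use this fact, and the theorem remains true where the fact fails. For example, let $k$ have characteristic $p$ and let $\G$ be the discrete 2-group $\mathbb Z/p$. The endomorphisms of the trivial representation form the category of finite dimensional $k[\mathbb Z/p]$-modules, which is not semisimple, and yet Theorem~\ref{main} applies. On the other hand, the condition on $k$ in (\ref{hyp}) cannot be dropped. If it fails, the commutative algebra $k[\pi_1]$ is not a product of copies of $k$, and $\ev_k^{\Gg}$ is not a 2-vector space.

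\end{document}
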